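\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\step}{\rightsquigarrow}

\title{Coloring 2-colorable tournaments: A short proof and fewer colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klingelhoefer and Newman proved that if the vertices of a tournament can be split into two acyclic sets, then a split into ten acyclic sets can be found in polynomial time. We give a short, self-contained proof of this theorem. In place of their decomposition along a directed path, we use a sequence of out-neighborhoods that leads from the empty set to the whole vertex set and adds an acyclic set at each step. Either color class of a 2-coloring provides such a sequence, and a shortest one tells us how to color. By a separate argument, we also lower the number of colors from ten to eight.
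\end{abstract}

\section{Introduction}

A \emph{tournament} is a digraph with exactly one arc between any two distinct vertices. To \emph{color} it is to assign colors to its vertices so that no directed cycle, or equivalently no directed triangle, is monochromatic. Recognizing 2-colorable tournaments is NP-hard \cite{CHZ07}. This leads to a promise problem: given a tournament that is known to be 2-colorable, color it in polynomial time with as few colors as possible.

\paragraph{Previous Work.}
Klingelhoefer and Newman \cite{KN23} showed that ten colors suffice, and that the problem is NP-hard with three. Their algorithm has since been extended to digraphs of bounded independence number \cite{CGK26} and used to approximate the clique number of tournaments \cite{AC26}. We know of no other proof of the bound ten, and of no smaller bound.

Their proof first splits the tournament into two \emph{light} subtournaments, by an observation from hypergraph coloring \cite{AKMR96,CF96,KNS01}. Light tournaments were known to have bounded chromatic number \cite{BCC13}, and the main work is to color each of the two efficiently with five colors. For this, they pass to a strongly connected component, search for two vertices $u,w$ such that $N^+(u)\cup N^-(w)$ is acyclic, and join them by a shortest directed path. The path defines one zone for each of its arcs and two special zones at its ends. They prove that the zones cover all vertices, including those of the path, and that no arc jumps forward by five or more zones. Finally, they assign palettes to the zones, with separate arguments for short and long paths.

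\paragraph{Our Results.}
In Sections \ref{sec:sweep} and \ref{sec:ten} we give a simpler proof of the ten-color theorem. We look for a shortest path among \emph{sets} of vertices: it runs from $\emptyset$ to $V$ through closed out-neighborhoods, and each step may add any acyclic set. We call such a path a \emph{sweep}. It need not follow the arcs of the tournament, and indeed a color class, read against its arcs, is a sweep. So we need neither strong connectivity nor a search for endpoints. A sweep ends at $V$, so there is no covering lemma to prove. All of its steps are of the same kind, so there are no special zones and no cases on its length.

Two ingredients are taken from the proof in \cite{KN23}: the split into light subtournaments, and the use of a three-step shortcut to exclude long forward arcs. We prove both in the form we need, and Sections \ref{sec:sweep} and \ref{sec:ten} rely on no outside result.

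In Section \ref{sec:eight} we show that eight colors suffice. This argument is somewhat longer, and the proof of the ten-color theorem does not depend on it. It combines two familiar devices. One is the separate treatment of even and odd distance layers, used for feedback vertex sets in tournaments in \cite{CDZ01,MVV16,ADFH20}. The other is to guess the colors of a few vertices and finish with 2-SAT, as in \cite{Edw86}.

\subsection{Notation and Preliminaries}

Throughout, $T$ is a tournament on a set $V$ of $n\geq 1$ vertices, and $uv$ denotes an arc from $u$ to $v$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and $N^+[v]=N^+(v)\cup\{v\}$. All triangles are directed. A set of vertices, possibly empty, is \emph{transitive} if it contains no triangle. This can be tested in $O(n^2)$ time. The arcs order a nonempty transitive set linearly, from its \emph{source} to its \emph{sink}. The colors of a 2-coloring are called red and blue.

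For an arc $uv$, let $N(uv)=N^-(u)\cap N^+(v)$ be the set of vertices that complete it to a triangle. The arc is \emph{heavy} if $N(uv)$ is not transitive, and $T$ is \emph{light} if it has no heavy arc.

\section{Sweeps of Light Tournaments}\label{sec:sweep}

\begin{definition}
For $S,S'\subseteq V$, write $S\step S'$ if $S'\setminus S$ is transitive. Let $\mathcal F$ be the family consisting of $\emptyset$, $V$ and the sets $N^+[v]$ for $v\in V$. A \emph{sweep} of $T$ is a sequence
\[
\emptyset=S_0\step S_1\step\cdots\step S_k=V
\]
of members of $\mathcal F$. The sets need not be nested.
\end{definition}

For an arc $uv$ we have $N^+[v]\setminus N^+[u]=N(uv)$. Hence, in a light tournament,
\begin{equation}\label{eq:light}
N^+[u]\step N^+[v]\qquad\text{for every arc } uv.
\end{equation}

\begin{lemma}\label{lem:five}
A light tournament that has a sweep can be colored with five colors in polynomial time.
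\end{lemma}

\begin{proof}
Find a shortest sweep $S_0,\ldots,S_k$ by breadth-first search in the digraph $(\mathcal F,\step)$, which has at most $n+2$ nodes. Let the \emph{level} $\ell(x)$ of a vertex $x$ be the least $i$ with $x\in S_i$. The vertices of level $i$ lie in $S_i\setminus S_{i-1}$, so they form a transitive set.

We claim that $\ell(y)\leq\ell(x)+4$ for every arc $xy$. Put $i=\ell(x)$ and $j=\ell(y)-1$, so that $x\in S_i$ and $y\notin S_j$. Then
\[
S_i\step N^+[x]\step N^+[y]\step S_j .
\]
Indeed, $S_i$ is $V$, or $N^+[x]$, or $N^+[u]$ for some arc $ux$, and $S_j$ is $\emptyset$, or $N^+[v]$ for some arc $yv$. So each of the three steps either adds nothing or is an instance of \eqref{eq:light}. If $j>i+3$, these steps could replace the part of the sweep from $S_i$ to $S_j$ and shorten it. Thus $j\leq i+3$, which is the claim.

Give $x$ the color $\ell(x)\bmod 5$. By the claim, the level cannot increase along a monochromatic arc. A monochromatic triangle would therefore lie within one level, and the levels are transitive.
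\end{proof}

\section{Coloring with Ten Colors}\label{sec:ten}

\begin{theorem}[\cite{KN23}]\label{thm:ten}
There is a polynomial-time algorithm that colors every 2-colorable tournament with at most ten colors.
\end{theorem}

It remains to supply the two hypotheses of Lemma \ref{lem:five}.

\begin{observation}[\cite{AKMR96,CF96,KNS01,KN23}]\label{obs:split}
A 2-colorable tournament can be split into two light subtournaments in polynomial time.
\end{observation}

\begin{proof}
If an arc $uv$ is monochromatic in a 2-coloring, then all of $N(uv)$ has the other color, so $uv$ is not heavy. The heavy arcs therefore form a bipartite graph on $V$. Compute a bipartition of this graph. Neither side contains a heavy arc, and passing to a subtournament only shrinks the sets $N(uv)$.
\end{proof}

\begin{lemma}\label{lem:exists}
Every 2-colorable tournament has a sweep.
\end{lemma}

\begin{proof}
Fix a 2-coloring, and list the red vertices $r_1,\ldots,r_m$ from sink to source. Let $S_0=\emptyset$, $S_i=N^+[r_i]$ for $1\leq i\leq m$, and $S_{m+1}=V$. The red vertices of $S_i$ are exactly $r_1,\ldots,r_i$. So $S_i\setminus S_{i-1}$ consists of $r_i$ and some of its blue out-neighbors, and is transitive. The set $V\setminus S_m$ is blue, and is transitive as well.
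\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
Split $T$ by Observation \ref{obs:split}. Each part is light and 2-colorable, so by Lemmas \ref{lem:exists} and \ref{lem:five} we can color it with five colors of its own.
\end{proof}

The algorithm runs in $O(n^4)$ time, since its cost is dominated by $O(n^2)$ tests of transitivity.

\section{Coloring with Eight Colors}\label{sec:eight}

The goal of this section is the following strengthening of Theorem \ref{thm:ten}.

\begin{theorem}\label{thm:eight}
In polynomial time, a 2-colorable light tournament can be colored with four colors, and hence any 2-colorable tournament with eight.
\end{theorem}

We use one outside result: given a conjunction of clauses with at most two literals each, one can find a satisfying assignment, or report that none exists, in linear time \cite{APT79}.

Let $T$ be light and 2-colorable. Choose a vertex $s$ such that $N^+(s)$ is transitive. The sink of a nonempty color class is such a vertex, so we can find one by trying all vertices. Let the \emph{layer} $L_j$ be the set of vertices at directed distance $j$ from $s$. For each $y\in L_j$ with $j\geq1$, fix an in-neighbor $p(y)\in L_{j-1}$. Then
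\begin{equation}\label{eq:children}
L_j\cap N^+(d)\ \text{ is transitive for every } d\in L_{j-1}.
\end{equation}
For $j=1$ this is the choice of $s$. For $j\geq2$, no arc goes from $p(d)$ to $L_j$, so the set is contained in $N(p(d)\,d)$.

\begin{lemma}\label{lem:layer}
Each layer can be colored with two colors in polynomial time.
\end{lemma}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:eight}]
By Lemma \ref{lem:layer}, color each even layer with $\{1,2\}$ and each odd layer with $\{3,4\}$. The distance from $s$ increases by at most one along an arc, so it does not increase along a monochromatic arc. A monochromatic triangle would thus lie in one layer, which is impossible.

No arc leaves the set of vertices reachable from $s$, so no triangle meets both this set and its complement. We can therefore delete the set and repeat on what remains, with the same four colors. The bound of eight now follows from Observation \ref{obs:split}.
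\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $L=L_j$. We may assume that $L$ is not transitive, so $j\geq 1$. If $L\cap N^-(d)$ is transitive for some $d\in L_{j-1}$, then this set and $L\cap N^+(d)$ form a 2-coloring of $L$ by \eqref{eq:children}. So assume that there is no such $d$.

For each ordered pair $(r,b)$ of distinct vertices of $L$, we look for an assignment of red and blue to $L\cup\{p(r),p(b)\}$ with the following properties:
\begin{itemize}
\item[(i)] the vertices $r$, $p(b)$ and those of $L\cap N^-(b)$ are red, while $b$, $p(r)$ and those of $L\cap N^-(r)$ are blue;
\item[(ii)] no triangle containing a vertex listed in (i) is monochromatic.
\end{itemize}
A triangle in (ii) has a vertex of prescribed color, and the condition says that one of its other two vertices has the opposite color. So this is an instance of 2-SAT. We show that some pair has a solution, and that any solution for any pair is a 2-coloring of $L$.

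Fix a 2-coloring of $T$. Both colors occur in $L$. Let $r$ and $b$ be the sources of the red and blue parts of $L$. Then $L\cap N^-(r)$ is blue and $L\cap N^-(b)$ is red. If $p(r)$ were red, it would precede $r$, and hence every red vertex of $L$, in the red order. Then $L\cap N^-(p(r))$ would be blue and so transitive, contrary to our assumption. Thus $p(r)$ is blue, and by symmetry $p(b)$ is red. The fixed coloring therefore satisfies (i) and (ii).

Now take any solution for any pair $(r,b)$, and suppose that $L$ contains a monochromatic triangle $X$. By symmetry, let $X$ be blue, and put $d=p(r)$. By (ii), no vertex of $X$ is listed in (i), so $X\subseteq N^+(r)$. Since the arc $dr$ is not heavy, $X\not\subseteq N^-(d)$. By \eqref{eq:children}, $X\not\subseteq N^+(d)$. Going around $X$, we thus find an arc $xy$ with $x\in N^+(d)$ and $y\in N^-(d)$. Then $dxy$ is a blue triangle containing $d$, which contradicts (ii).
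\end{proof}

\section{Conclusion}

By Theorem \ref{thm:eight}, a transitive set of at least $n/8$ vertices can be found efficiently in a 2-colorable tournament. This answers the question in \cite{KN23} of whether $n/10$ can be exceeded.

Unless P $=$ NP, the fewest colors achievable in polynomial time now lies between four and eight. Our algorithm colors each layer with two colors, but makes no attempt to coordinate neighboring layers. A positive answer to the next problem would bring the upper bound down to six.

\begin{problem}
Can every 2-colorable light tournament be colored with three colors in polynomial time?
\end{problem}

The same question with two colors is posed in \cite{KN23}, and a positive answer to it would close the gap.

\end{document}
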